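\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\operatorname{\mathbf E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SPA}{\mathrm{SPA}}
\newcommand{\INF}{\mathrm{INF}}

\title{A Short Proof that Bid Inflation Beats Second Price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
When $n$ bidders draw their values independently from the same unknown regular distribution, the second price auction guarantees an $(n-1)/n$ fraction of the optimal revenue, and no more. Fu, Immorlica, Lucier and Strack (2015) proved that the seller can guarantee strictly more by occasionally inflating the second highest bid.

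We give a short proof of their theorem for every $n\ge2$. We split the optimal revenue into two parts, bound the revenues of the plain and the inflated auction linearly in these parts, and average the two bounds. The constants are explicit: doubling the price with probability $1/(4n)$ guarantees a fraction $1-1/n+1/(24n^2)$. For two bidders we show by hand that the auction for which Fu et al.\ computed a guarantee of $0.512$ guarantees more than $0.517$. The same bounds lead to a short proof of their theorem on pricing with one sample.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A seller has one item and faces $n$ bidders whose values are independent draws from a regular distribution. If she knows the distribution, \citet{Mye81} tells her what to do: run a second price auction (SPA) with the monopoly price as reserve. If she does not, she can drop the reserve, and by the theorem of \citet{BK96} she still earns an $(n-1)/n$ fraction of the optimal revenue.

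\citet{FILS15} discovered that this guarantee can be beaten. Their auction usually runs the SPA, but with a small probability it asks the highest bidder for a multiple of the second highest bid. Their proof estimates the virtual surplus of each of the two auctions as a function of the probability $q_*$ that a value exceeds the monopoly price. It then bounds an integral left over from this estimate, chooses a threshold for $q_*$ by continuity, and treats the two sides of the threshold separately. For two bidders, a numerical computation gives the guarantee $0.512$.

This paper proves the same theorem from two linear inequalities. Each auction in question offers every bidder a price determined by her highest competing bid. Write the optimal revenue per bidder as $H+L$, where $H$ is earned when the competing bid is above the monopoly price and $L$ when it is below. We show that, per bidder,
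\begin{align*}
\text{the SPA earns at least}\quad & H+\tfrac{n-1}{n}\,L,\\
\text{the SPA with doubled price earns at least}\quad & \beta_n L-2H,
\end{align*}
where $\beta_n>\frac{n-1}{n}$ depends only on $n$. If the price is doubled with a small positive probability, the coefficients of $H$ and $L$ both exceed $\frac{n-1}{n}$, and the theorem follows.

The new step is the second inequality. Doubling a low competing bid is helpful unless the result overshoots the monopoly price. We charge the cost of overshooting to $H$, which the SPA collects in full. Hence we never have to ask whether $q_*$ is large or small, and we need no virtual surplus calculation, continuity argument or numerical optimization. Apart from the standard facts in Section~\ref{sec:prelim}, the whole proof consists of three lemmas of a few lines each, given in Section~\ref{sec:span}.

The argument also gives more than the original. It determines the exact worst case of the auction when the doubling probability is small, and it shows that the best improvement available from inflating by a fixed factor is of order $1/n^2$. Section~\ref{sec:sample}, which the main proof does not use, applies the same inequalities to the second result of \citet{FILS15}, on pricing with one sample.

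\subsection*{Related Literature}

The closest work is \citet{FILS15}. The mechanisms, the choice of the factor two, and both qualitative theorems are theirs. So is the idea of comparing the revenue curve with its chord to the right of the peak. Our Lemma~\ref{lem:spa} is a rearrangement of their bound on the loss of the SPA, and Lemma~\ref{lem:double} takes the place of their estimates on the quantiles of rescaled values. We prove both from scratch. Reading the revenue of the SPA as an average height of the revenue curve follows \citet{DRY15}.

For two bidders, better constants than ours are known from more involved analyses. \citet{AB20} obtained $0.519$. \citet{HJL20} obtained about $0.524$ by optimizing both the markup and its probability. \citet{Anu26} reports that this value is optimal among standard mechanisms for two regular bidders, and that the SPA is maximin optimal for every $n$ under a monotone hazard rate. For regular distributions and arbitrary $n$, the only earlier proof of the theorem that we know is the original one. \citet{Har26} surveys the area.

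With one bidder and one sample, posting the sample earns half of the optimal revenue \citep{DRY15}, and no deterministic rule guarantees more \citep{HMR18}. \citet{FILS15} reached $0.5+5\times10^{-9}$ by randomizing. \citet{ABB22} later gave close upper and lower bounds on the best guarantee. We do not improve on those bounds.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Values and Revenue Curves}
There are $n\ge2$ bidders, with values drawn i.i.d.\ from a distribution $F$ that has a density and is supported on an interval in $[0,\infty)$. A price $p$ offered to one bidder is accepted with probability $1-F(p)$, called the \emph{quantile} of $p$, and earns
\[
P(p)=p\,(1-F(p)).
\]
The value with quantile $q$ is $v(q)=F^{-1}(1-q)$, and the \emph{revenue curve} is $R(q)=q\,v(q)=P(v(q))$, extended to $q=0$ by continuity. We assume that $F$ is \emph{regular}, which means that $R$ is concave. This is equivalent to monotonicity of the virtual value \citep{BR89}. We do not require $R(0)$ or $R(1)$ to vanish.

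Let $q_*\in[0,1]$ maximize $R$. All auctions below scale with the values, so we normalize $R(q_*)=1$. The \emph{monopoly price} is then $v_*=1/q_*$, read as $\infty$ if $q_*=0$. Since $R$ is concave and $R(1)\ge0$,
\begin{equation}
\label{eq:chord}
(1-q_*)\,R(q)\ \ge\ 1-q\qquad\text{for } q_*\le q\le1 .
\end{equation}

\paragraph{Optimal Auctions}
The \emph{optimal revenue} $\OPT$ is the supremum of the expected revenue over all Bayesian incentive compatible and individually rational auctions. It is identified by the following classical theorem, the only result about auctions that we use.

\begin{theorem}[\citealp{Mye81}]
\label{thm:myerson}
For i.i.d.\ regular bidders, $\OPT$ is the revenue of the second price auction with reserve $v_*$.\footnote{If $v_*=\infty$, this is read as a limit over finite reserves, and $\OPT=n$. Indeed, no bidder pays more than the monopoly revenue $1$ in expectation, and a reserve $r$ earns at least $nP(r)F(r)^{n-1}$, which tends to $n$ as $r\to\infty$.}
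\end{theorem}

\paragraph{Auctions as Posted Prices}
Fix a bidder, and let $Y$ be the highest of the other values. Its quantile $Q=1-F(Y)$ is the minimum of $n-1$ independent uniform variables on $[0,1]$. Thus $Q$ has density $g(q)=(n-1)(1-q)^{n-2}$ on $[0,1]$ and $g(q)=0$ for $q>1$. In particular, $g$ is nonincreasing.

The second price auction offers the bidder the price $Y$, and the optimal auction offers her $\max\{Y,v_*\}$. Her own value is independent of $Y$, and ties have probability zero. By symmetry, the two revenues are
\begin{equation}
\label{eq:revenues}
\SPA=n\E[R(Q)],\qquad \OPT=n\E\bigl[R(\min\{Q,q_*\})\bigr].
\end{equation}

\section{The Inflated Second Price Auction}
\label{sec:span}

\begin{definition}[\citealp{FILS15}]
In the \emph{$(\epsilon,\delta)$-inflated second price auction}, the highest bidder may buy the item at a random price. The price is $1+\delta$ times the second highest bid with probability $\epsilon$, and equals the second highest bid otherwise.
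\end{definition}

This auction is truthful and makes no use of $F$. We take $\delta=1$ throughout the proof. Let $U$ be the maximum of $n-1$ independent uniform variables on $[0,1]$. Since $2u/(1+u)>u$ for $0<u<1$,
\[
\beta_n:=\E\left[\frac{2U}{1+U}\right]\ >\ \E[U]=\frac{n-1}{n}.
\]

\begin{theorem}
\label{thm:main}
Let $n\ge2$ and $0<\epsilon<\frac1{3n}$. For $n$ i.i.d.\ bidders with any regular distribution, the $(\epsilon,1)$-inflated second price auction earns at least a fraction
\begin{equation}
\label{eq:ratio}
\min\left\{\,1-3\epsilon,\ \ (1-\epsilon)\,\frac{n-1}{n}+\epsilon\beta_n\right\}\ >\ \frac{n-1}{n}
\end{equation}
of the optimal revenue.
\end{theorem}

The fraction does not depend on $F$, so the improvement is uniform over regular distributions. Numerical values follow the proof.

We split the optimal revenue according to whether the competing bid $Y$ is high or low. By \eqref{eq:revenues},
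\[
\OPT=n(H+L),\qquad\text{where}\quad H=\int_0^{q_*}R(q)\,g(q)\dd q,\quad L=\Pr[Q>q_*].
\]
On the event $Q>q_*$, put $S=(1-Q)/(1-q_*)$. Conditioned on this event, the other bidders' quantiles are independent and uniform on $(q_*,1]$, so \emph{$S$ is distributed as $U$}, whatever $F$ is. (If $q_*=1$, the event is empty and $L=0$.)

We start with the plain auction.

\begin{lemma}
\label{lem:spa}
$\SPA\ge n\left(H+\frac{n-1}{n}L\right)$.
\end{lemma}

\begin{proof}
The event $Q\le q_*$ contributes $H$ to $\E[R(Q)]$. On the event $Q>q_*$ we have $R(Q)\ge S$ by \eqref{eq:chord}, so this event contributes at least $L\E[U]$.
\end{proof}

For a sufficiently low competing bid, doubling the price raises the lower bound $S$ to $2S/(1+S)$.

\begin{lemma}
\label{lem:double}
If $Q>2q_*$, then $P(2Y)\ge\dfrac{2S}{1+S}$.
\end{lemma}

\begin{proof}
We have $2Y=2R(Q)/Q\le 2/Q<v_*$. Hence the quantile $q'$ of $2Y$ is at least $q_*$, and $P(2Y)=2Yq'=R(q')$. Applying \eqref{eq:chord} first at $Q$ and then at $q'$ gives
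\begin{align*}
Q\,P(2Y)&=2q'R(Q)\ \ge\ 2S\,q',\\
2(1-Q)\,P(2Y)&=2S\,(1-q_*)R(q')\ \ge\ 2S\,(1-q').
\end{align*}
Adding the two lines gives $(2-Q)\,P(2Y)\ge2S$. Finally, $2-Q\le1+S$.
\end{proof}

The auction that always doubles offers each bidder the price $2Y$, so its revenue is $\INF=n\E[P(2Y)]$. We now charge to $H$ the low bids that Lemma~\ref{lem:double} does not cover.

\begin{lemma}
\label{lem:inf}
$\INF\ge n(\beta_nL-2H)$.
\end{lemma}

\begin{proof}
Conditioned on $Q>q_*$, the variable $2S/(1+S)$ has mean $\beta_n$ and is at most $1$. As $P\ge0$, Lemma~\ref{lem:double} gives
\[
\E[P(2Y)]\ \ge\ \beta_nL-\Pr[q_*<Q\le2q_*].
\]
The density $g$ is nonincreasing, and $R(q)=q\,v(q)\ge q/q_*$ for $0<q\le q_*$. Therefore
\[
\Pr[q_*<Q\le2q_*]\ \le\ q_*\,g(q_*)\ =\ 2\int_0^{q_*}\frac{q}{q_*}\,g(q_*)\dd q\ \le\ 2H .
\]
(If $q_*=0$, the probability is zero and this step is not needed.)
\end{proof}

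\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:spa} and~\ref{lem:inf}, the revenue of the auction is
\[
(1-\epsilon)\,\SPA+\epsilon\,\INF\ \ge\ (1-3\epsilon)\,nH+\left((1-\epsilon)\,\frac{n-1}{n}+\epsilon\beta_n\right)nL .
\]
Compare this with $\OPT=nH+nL$. The first coefficient exceeds $\frac{n-1}{n}$ because $\epsilon<\frac1{3n}$. The second does because $\epsilon>0$ and $\beta_n>\frac{n-1}{n}$.
\end{proof}

\begin{remark}[Explicit guarantees]
For $n=2$ we have $\beta_2=\int_0^1\frac{2u}{1+u}\dd u=2-2\ln2>0.6137$. So the $(0.15,1)$-inflated auction, for which \citet{FILS15} computed $0.512$, guarantees more than $0.517$. The choice $\epsilon=0.16$ guarantees more than $0.518$. For general $n$,
\[
\beta_n-\frac{n-1}{n}=\E\left[\frac{U(1-U)}{1+U}\right]\ \ge\ \frac{\E[U]-\E[U^2]}{2}=\frac{n-1}{2n(n+1)}\ \ge\ \frac1{6n}.
\]
Hence $\epsilon=\frac1{4n}$ guarantees at least $1-\frac1n+\frac1{24n^2}$.
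\end{remark}

\begin{remark}[Tightness]
The regular distribution $F(v)=v/(1+v)$ has $R(q)=1-q$, $q_*=0$ and $H=0$, and it makes all three lemmas equalities. So \eqref{eq:ratio} is the exact worst-case ratio whenever its second term is the smaller one. This includes all the choices of $\epsilon$ in the previous remark.

On the same distribution, any $(\epsilon,\delta)$-inflated auction with $\delta>0$ has ratio at most $(1-\epsilon)\frac{n-1}{n}+\epsilon$. On values uniform in $[1,1+\delta/2]$ the inflated price is never accepted, so the ratio is at most $1-\epsilon$. The smaller of these two numbers is at most $\frac n{n+1}=1-\frac1n+\frac1{n(n+1)}$. Thus an improvement of order $1/n^2$ is the best possible in this family.
\end{remark}

\section{Pricing with a Single Sample}
\label{sec:sample}

Now there is one buyer, and the seller sees one independent sample $Y$ from the buyer's regular distribution. The optimal revenue is $R(q_*)=1$, and posting the price $\lambda Y$ earns $T(\lambda)=\E[P(\lambda Y)]$. Like \citet{FILS15}, we randomize between shading the sample, posting it, and doubling it.

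\begin{theorem}
\label{thm:sample}
Post $0.96\,Y$ with probability $0.02$, post $2Y$ with probability $0.006$, and post $Y$ otherwise. For every regular distribution, this earns at least $0.5002$ of the optimal revenue.
\end{theorem}

The sample plays the role of the competing bid for $n=2$, so $Q$ is uniform and $L=1-q_*$. Let $D=H-q_*/2\ge0$. This is the area between the revenue curve and the line $q/q_*$ over $[0,q_*]$. Since $\beta_2>0.6$, Lemmas~\ref{lem:spa} and~\ref{lem:inf} give
\begin{equation}
\label{eq:two}
T(1)\ge0.5+D,\qquad T(2)\ge0.6-1.6\,q_*-2D .
\end{equation}
One more linear inequality handles shading.

\begin{lemma}
\label{lem:shade}
For $0<\lambda<1$, we have $T(\lambda)\ge\lambda\left(\dfrac{1+q_*}{2}-\dfrac{2\lambda}{1-\lambda}\,D\right)$.
\end{lemma}

\begin{proof}
Let $b\le q_*$ be the quantile of $v_*/\lambda$, with $b=0$ if $q_*=0$. If $Q>q_*$, then $P(\lambda Y)\ge\lambda R(Q)$, so by \eqref{eq:chord} this event contributes at least $\lambda(1-q_*)/2$ to $T(\lambda)$. If $b<Q\le q_*$, the price $\lambda Y$ lies in $[\lambda v_*,v_*]$ and earns at least $\lambda v_*q_*=\lambda$. Hence
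\[
T(\lambda)\ \ge\ \lambda\left(\frac{1+q_*}{2}-b\right).
\]
It remains to show that $D\ge b(1-\lambda)/(2\lambda)$, which is clear if $b=0$. Otherwise, $R(q)-q/q_*$ is concave and nonnegative on $[0,q_*]$, and at $q=b$ it equals $\frac{b}{q_*}\cdot\frac{1-\lambda}{\lambda}$. Its integral $D$ is at least the area of a triangle with this height and base $q_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Lemma~\ref{lem:shade} gives $T(0.96)\ge0.48+0.48\,q_*-46.08\,D$. When we average this with \eqref{eq:two}, the terms in $q_*$ cancel:
\[
0.02\,T(0.96)+0.006\,T(2)+0.974\,T(1)\ \ge\ 0.5002+0.0404\,D\ \ge\ 0.5002 .\qedhere
\]
\end{proof}

\end{document}
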